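\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ap}[1]{\ensuremath{\mathrm A_{#1}}}
\newcommand{\Lp}[1]{\ensuremath{\mathrm L_{#1}}}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A variational proof of Rutsky's theorem]
{$\mathbf A_1$-regularity and Calder\'on--Zygmund operators:\\ a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach lattice, Muckenhoupt weight, Calder\'on--Zygmund operator, Hardy--Littlewood maximal operator}

\begin{abstract}
By a theorem of Rutsky, a nondegenerate Calder\'on--Zygmund operator is bounded in a $p$-convex and $q$-concave Banach lattice $X$ with the Fatou property exactly when the Hardy--Littlewood maximal operator is bounded in $X$ and in $X'$. We give a short elementary proof. Its main step produces a Muckenhoupt weight as the derivative of a concave integral functional at a maximum point. Combined with the Grothendieck--Krivine inequality, the same proof works in every Banach lattice with the Fatou property.
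\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Calder\'on--Zygmund operators and the Hardy--Littlewood maximal operator $M$ are bounded in the same weighted $\Lp2$ spaces, those with $\Ap2$ weights. D.~V.~Rutsky \cite{R14} found a counterpart of this fact for Banach lattices. The Muckenhoupt condition is replaced there by boundedness of $M$, also called \emph{$\Ap1$-regularity}, in both the lattice and its order dual. This note gives a simple proof of his theorem in the following form.

Throughout, $(\Omega,\mu)$ is a $\sigma$-finite measure space, and operators on $\mathbb R^n$ are applied to functions on $\mathbb R^n\times\Omega$ in the first variable. Nondegeneracy is explained in Definition~\ref{d:nondeg}; each Riesz transform has this property.

\begin{theorem}\label{t:main}
Let $X$ be a Banach lattice of measurable functions on $\mathbb R^n\times\Omega$ with the Fatou property, and let $R$ be an $\Ap2$-nondegenerate Calder\'on--Zygmund operator. Then these three conditions are equivalent.
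\begin{enumerate}
\item $M$ is bounded in $X$ and in its order dual $X'$.
\item Every Calder\'on--Zygmund operator is bounded in $X$.
\item $R$ is bounded in $X$.
\end{enumerate}
\end{theorem}

The statement in \cite{R14} also assumes that $X$ is $p$-convex and $q$-concave for some $1<p,q<\infty$ and that $R^*$ is $\Ap2$-nondegenerate. To prove that statement we use only the identity $X''=X$, Khintchine's inequality, and the classical $\Ap2$ estimates. To drop $q$-concavity, which is the only one of the extra assumptions that plays any role here, we replace Khintchine's inequality by the Grothendieck--Krivine inequality.

The difficulty lies in the implication $3\Rightarrow1$. Our argument for it runs as follows. Let $T$ be a small multiple of $R$, and take positive $f\in X$ and $g\in X'$. We maximize $\int g\sqrt v$ over the positive functions of the form
\[
v=f^2+\sum_j\bigl(|Th_j|^2-|h_j|^2\bigr)
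\]
and their limits. At a maximum point $u$, adding one more small term $|Tk|^2-|k|^2$ cannot increase the integral. To first order this says that $\int|Tk|^2w\le\int|k|^2w$, where $w=g/\sqrt u$. Hence $w\in\Ap2$, and the Cauchy--Schwarz inequality with this weight bounds both $\int(Mf)g$ and $\int f(Mg)$.

Let us compare this with the earlier proofs. The argument of \cite{R14} combines interpolation, a factorization theorem going back to Rubio de Francia \cite{RdF}, and two fixed point arguments. It has a gap, noticed by Karlovich and Maligranda. The repair in \cite{R15} (see also the corrigendum \cite{R19}) assumes Stein's pointwise nondegeneracy condition in place of $\Ap2$-nondegeneracy, and it adds a quantitative reverse H\"older argument. For general lattices with the Fatou property, Rutsky \cite{R16} derived Condition~1 from the boundedness of all the Riesz transforms together.

The closest work, and the shortest earlier route known to us, is due to Nieraeth \cite[Theorem~A]{N}. She treats order continuous lattices on $\mathbb R^n$ and operators that are nondegenerate in Stein's sense. Her proof uses Grothendieck's theorem and the weighted $\Lp2$ factorization theorem of Kalton, Lorist and Weis \cite[Theorem~2.3.1]{KLW}, which those authors obtain from their Hilbert space representation theory for Euclidean structures. The plan of finding one weight adapted to a given pair of functions belongs to \cite{KLW} and \cite{N}, and Lemma~\ref{l:main} below is a version of that factorization theorem for a single operator. Our contribution is its direct proof, which needs no representation, separation, compactness or fixed point theorem, and no order continuity. The recent criteria for Condition~1 in \cite{L} and \cite{SIN} start from estimates for $M$ itself and are not needed here.

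Two further ideas are borrowed. Sums of differences $|Th_j|^2-|h_j|^2$ are familiar from the separation arguments of Maurey and Rubio de Francia \cite{Ma,RdF}. Reading a dual object off the first order condition in an extremal problem is also an old device. It appears in Maurey's factorization theorem \cite{Ma}, in proofs of Lozanovsky's factorization theorem \cite{Gi}, and in the construction of martingale measures by utility maximization \cite{Ro}.

Section~\ref{s:prelim} fixes the notation. Section~\ref{s:weights} recalls the standard proof of $1\Rightarrow2$, and Section~\ref{s:nondeg} deals with nondegeneracy and the variable $\omega\in\Omega$. The weight is constructed in Section~\ref{s:lemma}, and the implication $3\Rightarrow1$ follows in Section~\ref{s:nec}.

\section{Preliminaries}\label{s:prelim}

A \emph{Banach lattice} on a $\sigma$-finite measure space is a Banach space $X$ of real or complex measurable functions such that $|f_1|\le|f_2|$ and $f_2\in X$ imply $f_1\in X$ and $\|f_1\|_X\le\|f_2\|_X$. Inequalities between functions are meant almost everywhere. As in \cite{R14}, lattices have full support. The \emph{order dual} $X'$ is the lattice with the norm $\|g\|_{X'}=\sup_{\|f\|_X<1}\int|fg|$. Both $X$ and $X'$ contain strictly positive functions, so in either lattice a function of norm less than $1$ has a strictly positive majorant of norm less than $1$.

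The \emph{Fatou property} means that the closed unit ball of $X$ is closed under almost everywhere convergence. By the Lorentz--Luxemburg theorem it gives $X''=X$, that is,
\begin{equation}\label{e:norming}
\|f\|_X=\sup_{\|g\|_{X'}<1}\int|fg|
\end{equation}
for every measurable $f$, both sides being infinite if $f\notin X$. See \cite{LN} for these facts.

Let $T$ be a bounded linear operator in $\Lp2$. We call $T$ \emph{bounded in $X$} if $\|Tf\|_X\le C\|f\|_X$ for all $f\in X\cap\Lp2$. The lattice $X$ is \emph{$q$-concave}, $1<q<\infty$, if
\[
\Bigl(\sum_j\|f_j\|_X^q\Bigr)^{1/q}\le C\Bigl\|\Bigl(\sum_j|f_j|^q\Bigr)^{1/q}\Bigr\|_X
\]
for all finite families in $X$. In that case $X\cap\Lp2$ is dense in $X$, so an operator bounded in $X$ extends uniquely to all of $X$.

For a finite sequence of functions $h=(h_1,\dots,h_N)$ we write $|h|=(\sum_j|h_j|^2)^{1/2}$ and $Th=(Th_1,\dots,Th_N)$. The next statement is classical.

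\begin{proposition}\label{p:vector}
If $T$ is bounded in $X$, then there is $c>0$ such that $\bigl\||Th|\bigr\|_X\le c\,\bigl\||h|\bigr\|_X$ for all finite sequences $h$ in $X\cap\Lp2$.
\end{proposition}

Suppose first that $X$ is $q$-concave. Put $\xi=\sum_j\varepsilon_jh_j$, and let $\E$ be the average over all choices of signs $\varepsilon_j=\pm1$. Using Khintchine's inequality pointwise in the first and last steps, we get
\begin{align*}
\bigl\||Th|\bigr\|_X&\lesssim\bigl\|\E|T\xi|\bigr\|_X\le\E\|T\xi\|_X
\lesssim\bigl(\E\|\xi\|_X^q\bigr)^{1/q}\\
&\lesssim\bigl\|(\E|\xi|^q)^{1/q}\bigr\|_X\lesssim\bigl\||h|\bigr\|_X
\end{align*}
with constants independent of $h$. This covers the setting of \cite{R14}. In general we quote the Grothendieck--Krivine inequality \cite[Theorem~1.f.14]{LT}: every bounded linear operator $T$ between real Banach lattices satisfies the required estimate with $c=K_G\|T\|$, where $K_G$ is Grothendieck's constant. We apply it on the closure of $X\cap\Lp2$ in $X$, separating real and imaginary parts in the complex case.

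A \emph{weight} is a measurable function $w$ with $0<w<\infty$. We set $\|k\|_w=(\int|k|^2w)^{1/2}\in[0,\infty]$. Passing to an almost everywhere convergent subsequence and using Fatou's lemma, we see that for $T$ bounded in $\Lp2$
\begin{equation}\label{e:lsc}
k_j\to k\text{ in }\Lp2\quad\Longrightarrow\quad\|Tk\|_w\le\liminf_j\|Tk_j\|_w.
\end{equation}

\section{Muckenhoupt weights and Calder\'on--Zygmund operators}\label{s:weights}

Let $f_B$ denote the mean of $f$ over a ball $B\subset\mathbb R^n$. We use the uncentered maximal operator $Mf(x)=\sup_{B\ni x}|f|_B$, which is pointwise comparable to the centered one. The $\Ap2$ constant of a weight on $\mathbb R^n$ is $[w]_{\Ap2}=\sup_Bw_B\,(1/w)_B$. For a weight on $\mathbb R^n\times\Omega$ we put $w_\omega=w(\cdot,\omega)$ and let $[w]_{\Ap2}$ be the essential supremum of $[w_\omega]_{\Ap2}$. Clearly $[1/w]_{\Ap2}=[w]_{\Ap2}$.

A \emph{Calder\'on--Zygmund operator} is a bounded linear operator in $\Lp2(\mathbb R^n)$ that is given away from the support of the function by a kernel $K$ such that, for some $\gamma>0$,
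\[
|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\le C\frac{|y-z|^\gamma}{|x-y|^{n+\gamma}}
\]
whenever $|x-y|>2|y-z|$. (The usual bound $|K(x,y)|\le C|x-y|^{-n}$ follows by testing the operator on the balls of radius $|x-y|/10$ about $x$ and $y$.) We need the following classical estimates.

\begin{theorem}[{\cite{Mu,CF}; see \cite[Chapter~7]{Gr}}]\label{t:classical}
Let $S$ be either $M$ or a Calder\'on--Zygmund operator, and let $[w]_{\Ap2}\le C$. Then $\|Sk\|_w\le C'\|k\|_w$, where $C'$ depends only on $S$, $n$ and $C$.
\end{theorem}

Here $k$ is any measurable function if $S=M$, and $k\in\Lp2$ otherwise. The version on $\mathbb R^n\times\Omega$ follows from the one on $\mathbb R^n$ by integration in~$\omega$. Both nontrivial implications of Theorem~\ref{t:main} will pass through the following property.

\begin{definition}\label{d:W}
A Banach lattice $X$ on $\mathbb R^n\times\Omega$ has property $(W)$ if there is $C$ such that for all $f\in X$ and $g\in X'$ of norm less than $1$ some weight $w$ satisfies
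\[
[w]_{\Ap2}\le C,\qquad\|f\|_w\le2,\qquad\|g\|_{1/w}\le2.
\]
\end{definition}

Passing to majorants shows that it is enough to check this for strictly positive $f$ and $g$. The next two propositions form the usual extrapolation argument of Rubio de Francia (see \cite{CMP}), and together they give $1\Rightarrow2$.

\begin{proposition}\label{p:fromW}
A Banach lattice with the Fatou property and property $(W)$ satisfies Conditions 1 and 2 of Theorem~\ref{t:main}.
\end{proposition}

Indeed, for $f,g,w$ as in Definition~\ref{d:W}, Theorem~\ref{t:classical} gives
\[
\int|Sf||g|\le\|Sf\|_w\|g\|_{1/w}\le4C',\qquad
\int|f|\,Mg\le\|f\|_w\|Mg\|_{1/w}\le4C',
\]
where $f\in X\cap\Lp2$ if $S\ne M$. By \eqref{e:norming}, the first estimate shows that $S$ is bounded in $X$. The second shows that $M$ is bounded in $X'$.

\begin{proposition}\label{p:toW}
If $M$ is bounded in $X$ and in $X'$, then $X$ has property $(W)$.
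\end{proposition}

To see this, let $a$ be the larger of the two norms of $M$. For strictly positive $f\in X$ and $g\in X'$ of norm less than $1$, put
\[
F=\sum_{j\ge0}\frac{M^jf}{(2a)^j},\qquad G=\sum_{j\ge0}\frac{M^jg}{(2a)^j},\qquad w=\frac GF.
\]
Then $f\le F$, $g\le G$, $\|F\|_X\le2$ and $\|G\|_{X'}\le2$. Thus $\|f\|_w^2$ and $\|g\|_{1/w}^2$ are at most $\int FG\le4$. Moreover, $MF\le2aF$ and $MG\le2aG$. For almost every $\omega$ and every ball $B$ we therefore have $w_B\le2aG_B/F_B$ and $(1/w)_B\le2aF_B/G_B$, so $[w]_{\Ap2}\le4a^2$.

\section{Nondegenerate operators}\label{s:nondeg}

We use the notion of nondegeneracy from \cite{R14}, with the dependence of the constants written out.

\begin{definition}\label{d:nondeg}
A bounded linear operator $R$ in $\Lp2(\mathbb R^n)$ is $\Ap2$-nondegenerate if for every $m>0$ there is $C(m)$ such that each weight $w$ on $\mathbb R^n$ with
\begin{equation}\label{e:weighted}
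\|Rk\|_w\le m\|k\|_w\quad\text{for all }k\in\Lp2
\end{equation}
satisfies $[w]_{\Ap2}\le C(m)$.
\end{definition}

The standard examples are the Riesz transforms and, more generally, the operators satisfying Stein's pointwise condition; see \cite[Chapter~V, \S4.6]{St}. As is noted in \cite{R14}, the second variable causes no trouble. We include the routine verification.

\begin{proposition}\label{p:slices}
If $R$ is $\Ap2$-nondegenerate and \eqref{e:weighted} holds for a weight $w$ on $\mathbb R^n\times\Omega$, then $[w]_{\Ap2}\le C(m)$.
\end{proposition}

Indeed, let $b\in\Lp2(\mathbb R^n)$ and $N\in\mathbb N$. Apply \eqref{e:weighted} to the functions $k=b(x)\chi_E(\omega)\chi_{\{w\le N\}}$ with $\mu(E)<\infty$. Since $E$ is arbitrary,
\begin{equation}\label{e:slice}
\bigl\|R\bigl(b\chi_{\{w_\omega\le N\}}\bigr)\bigr\|_{w_\omega}\le m\bigl\|b\chi_{\{w_\omega\le N\}}\bigr\|_{w_\omega}
\end{equation}
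for almost every $\omega$. One exceptional null set serves all $N$ and all $b$ from a countable dense subset of $\Lp2(\mathbb R^n)$. The right side of \eqref{e:slice} is continuous in $b\in\Lp2$, so by \eqref{e:lsc} the same set serves all $b$. Letting $N\to\infty$ and using \eqref{e:lsc} again, we obtain \eqref{e:weighted} for almost every $w_\omega$, and Definition~\ref{d:nondeg} applies.

\section{A lemma about weighted estimates}\label{s:lemma}

We now come to the main step. It is valid on any $\sigma$-finite measure space.

\begin{lemma}\label{l:main}
Let $X$ be a Banach lattice, and let $T$ be a bounded linear operator in $\Lp2$ such that
\begin{equation}\label{e:half}
\bigl\||Th|\bigr\|_X\le\tfrac12\bigl\||h|\bigr\|_X
\end{equation}
for all finite sequences $h$ in $X\cap\Lp2$. Let $f\in X$ and $g\in X'$ be strictly positive functions of norm at most $1$. Then there is a weight $w$ such that
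\[
\|f\|_w^2\le2,\qquad\|g\|_{1/w}^2\le2,\qquad\|Tk\|_w\le\|k\|_w\quad\text{for all }k\in\Lp2.
\]
\end{lemma}

To prove Lemma~\ref{l:main}, let $\V$ be the set of all \emph{strictly positive} functions of the form
\[
v=f^2+|Th|^2-|h|^2,
\]
where $h$ is a finite sequence in $X\cap\Lp2$. This set contains $f^2$. It is convex: if $h$ and $h'$ give $v$ and $v'$, then the concatenation of $\sqrt{1-t}\,h$ and $\sqrt t\,h'$ gives $(1-t)v+tv'$.

For $v\in\V$ the function $H=(v+|h|^2)^{1/2}=(f^2+|Th|^2)^{1/2}$ satisfies $|h|\le H\le f+|Th|$. By \eqref{e:half}, $H\in X$ and $\|H\|_X\le1+\frac12\|H\|_X$. Hence $\|\sqrt v\|_X\le\|H\|_X\le2$. Setting
\[
J(v)=\int g\sqrt v,\qquad s=\sup_{v\in\V}J(v),
\]
we conclude that $s\le2$.

\smallskip
\emph{A maximizing sequence converges.} Choose $u_j\in\V$ with $J(u_j)\to s$. For real $\alpha,\beta$ we have $\bigl|\frac{\alpha+\beta}2+i\frac{|\alpha-\beta|}2\bigr|=\bigl(\frac{\alpha^2+\beta^2}2\bigr)^{1/2}$. Take $\alpha=\sqrt{u_j}$ and $\beta=\sqrt{u_l}$, and integrate against $g$. The triangle inequality for integrals and the convexity of $\V$ give
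\[
\left|\frac{J(u_j)+J(u_l)}2+\frac i2\int g\,\bigl|\sqrt{u_j}-\sqrt{u_l}\bigr|\right|
\le J\Bigl(\frac{u_j+u_l}2\Bigr)\le s.
\]
The real part on the left tends to $s$ as $j,l\to\infty$, so the imaginary part tends to $0$. Thus $g\sqrt{u_j}$ is a Cauchy sequence in $\Lp1$. After passing to a subsequence, $u_j$ converges almost everywhere to a finite function $u\ge0$ with $J(u)=s$.

\smallskip
\emph{The derivative at the maximum gives the weight.} Put $w=g/\sqrt u$, allowing the value $+\infty$ for the moment. We claim that
\begin{equation}\label{e:first}
\int vw\le s\qquad\text{for all }v\in\V.
\end{equation}
For $0<t<1$ the strictly positive function $v_t=(1-t)u+tv$ is the limit of the functions $(1-t)u_j+tv\in\V$. By Fatou's lemma, $J(v_t)\le s=J(u)$. Since $\sqrt{v_t}-\sqrt u=t(v-u)/(\sqrt{v_t}+\sqrt u)$ and $v_t\ge(1-t)u$, it follows that
\[
\int\frac{gv}{\sqrt{v_t}+\sqrt u}\le\int\frac{gu}{\sqrt{v_t}+\sqrt u}\le\frac s{\sqrt{1-t}+1}.
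\]
Letting $t\to0$ and using Fatou's lemma, we get \eqref{e:first}.

The choice $v=f^2$ gives $\int f^2w\le s\le2$. In particular, $w<\infty$ almost everywhere. Hence $u>0$, the function $w$ is a weight, and
\[
\|g\|_{1/w}^2=\int uw=J(u)=s\le2.
\]

\smallskip
\emph{The operator is a contraction.} The function $\varphi=\inf_ju_j$ is strictly positive, because at almost every point $u_j$ is a sequence of positive numbers with a positive limit. Suppose that $k\in\Lp2$ and $|k|^2<\varphi$. Then $k\in X$, since $|k|\le\sqrt{u_1}$. Appending $k$ to the sequence that defines $u_j$ shows that $u_j+|Tk|^2-|k|^2\in\V$ for every $j$. By \eqref{e:first} and Fatou's lemma,
\[
\int\bigl(u+|Tk|^2-|k|^2\bigr)w\le s=\int uw.
\]
As $|k|^2w\le uw\in\Lp1$, this means that $\|Tk\|_w\le\|k\|_w$.

For an arbitrary $k\in\Lp2$, put $k_N=k\chi_{\{|k|^2<N\varphi\}}$. The last inequality, applied to $k_N/\sqrt N$, gives $\|Tk_N\|_w\le\|k_N\|_w\le\|k\|_w$. Since $k_N\to k$ in $\Lp2$, \eqref{e:lsc} yields $\|Tk\|_w\le\|k\|_w$. This proves Lemma~\ref{l:main}.

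\section{Necessity of $\Ap1$-regularity}\label{s:nec}

The remaining implication does not require $R$ to have a kernel.

\begin{theorem}\label{t:nec}
Let $X$ be a Banach lattice on $\mathbb R^n\times\Omega$ with the Fatou property. If some $\Ap2$-nondegenerate operator $R$ is bounded in $X$, then $M$ is bounded in $X$ and in $X'$.
\end{theorem}

Indeed, let $c$ be the constant that Proposition~\ref{p:vector} provides for $R$, so that $T=R/(2c)$ satisfies \eqref{e:half}. Take strictly positive $f\in X$ and $g\in X'$ of norm less than $1$. Lemma~\ref{l:main} gives a weight $w$ with $\|f\|_w\le\sqrt2$ and $\|g\|_{1/w}\le\sqrt2$ for which \eqref{e:weighted} holds with $m=2c$. By Proposition~\ref{p:slices}, $[w]_{\Ap2}\le C(2c)$, and this bound does not depend on $f$ or $g$. Thus $X$ has property $(W)$, and Proposition~\ref{p:fromW} applies.

Theorem~\ref{t:nec} contains the implication $3\Rightarrow1$ of Theorem~\ref{t:main}. The implication $1\Rightarrow2$ was proved in Section~\ref{s:weights}, and $2\Rightarrow3$ holds because $R$ is a Calder\'on--Zygmund operator. This proves Theorem~\ref{t:main}.

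\begin{thebibliography}{99}

\bibitem{CF} R.~R.~Coifman and C.~Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{CMP} D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{Gi} T.~A.~Gillespie, \emph{Factorization in Banach function spaces}, Indag. Math. \textbf{43} (1981), 287--300.

\bibitem{Gr} L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{KLW} N.~J.~Kalton, E.~Lorist and L.~Weis, \emph{Euclidean structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc. \textbf{288} (2023); arXiv:1912.09347.

\bibitem{L} A.~K.~Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II: Function spaces}, Springer, 1979.

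\bibitem{LN} E.~Lorist and Z.~Nieraeth, \emph{Banach function spaces done right}, Indag. Math. \textbf{35} (2024), 247--268.

\bibitem{Ma} B.~Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem{Mu} B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{N} Z.~Nieraeth, \emph{The Muckenhoupt condition}, arXiv:2405.20907.

\bibitem{Ro} L.~C.~G.~Rogers, \emph{Equivalent martingale measures and no-arbitrage}, Stochastics Stochastics Rep. \textbf{51} (1994), 41--49.

\bibitem{RdF} J.~L.~Rubio de Francia, \emph{Linear operators in Banach lattices and weighted $L^2$ inequalities}, Math. Nachr. \textbf{133} (1987), 197--209.

\bibitem{R14} D.~V.~Rutsky, \emph{$\mathrm A_1$-regularity and boundedness of Calder\'on--Zygmund operators}, Studia Math. \textbf{221} (2014), 231--247; arXiv:1304.3264.

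\bibitem{R15} D.~V.~Rutsky, \emph{$\mathrm A_1$-regularity and boundedness of Calder\'on--Zygmund operators. II}, arXiv:1505.00518.

\bibitem{R16} D.~V.~Rutsky, \emph{$\mathrm A_1$-regularity and boundedness of Riesz transforms in Banach lattices of measurable functions}, Zap. Nauchn. Sem. POMI \textbf{447} (2016), 113--122.

\bibitem{R19} D.~V.~Rutsky, \emph{Corrigendum to ``$\mathrm A_1$-regularity and boundedness of Calder\'on--Zygmund operators'' with some remarks}, Studia Math. \textbf{248} (2019), 217--231.

\bibitem{SIN} Y.~Sawano, M.~Izuki and T.~Noi, \emph{Vector-valued Hardy--Littlewood maximal inequalities on ball Banach function spaces}, arXiv:2608.15511.

\bibitem{St} E.~M.~Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
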